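\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\cM}{\mathcal{M}}

\numberwithin{equation}{section}

\begin{document}

\title[Trace formulas and constrained minimizers]{Trace formulas and constrained minimizers for~the~periodic~Korteweg--de~Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
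We solve the minimum problem of Kruskal, Zabusky and Lax, which asks to minimize the $N$-th conserved functional of the periodic Korteweg--de Vries equation while all previous ones are held fixed.
For every $N$ and all attainable constraints, the minimizers form a single isospectral torus, and they are characterized by a parity condition on their open spectral gaps.
The same method applies to the defocusing nonlinear Schr\"odinger equation on the circle and shows that, up to symmetries, the energy has exactly one minimizer of given mass and momentum.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with a variational problem for the Korteweg--de Vries equation
\begin{align}\label{eqnKdV}
 q_t = -q_{xxx} + 6qq_x
\end{align}
on the circle $\T=\R/\Z$; for general background we point to the monographs \cite{kapo03, ma86}.
The conserved functionals of this equation are given by
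\begin{align}
 F_j(q) = (-1)^{j+1}\int_0^1 \sigma_{2j+3}\,dx, \quad j\geq -1,
\end{align}
where $\sigma_1=q$ and $\sigma_{n+1} = -\sigma_n' - \sum_{k=1}^{n-1}\sigma_k\sigma_{n-k}$, so that the list begins with
\begin{align}
 F_{-1}(q) & = \int_0^1 q\,dx, & F_0(q) & = \int_0^1 q^2dx, & F_1(q) & = \int_0^1 (q')^2+2q^3\,dx.
\end{align}
For $j\geq0$, integration by parts turns the density of $F_j$ into $(q^{(j)})^2$ plus a polynomial in $q,\ldots,q^{(j-1)}$.
Hence $F_j$ is defined on the Sobolev space $H^j(\T)$.

\begin{definition}\label{defMin}
Let $N\geq1$ and $a=(a_{-1},\ldots,a_{N-1})\in\R^{N+1}$.
The set $\cM(a)$ consists of all real-valued $q\in H^N(\T)$ with
\begin{align}
 F_j(q)=a_j, \quad j=-1,\ldots,N-1.
\end{align}
We call $a$ attainable if $\cM(a)$ is not empty.
A minimizer is an element of $\cM(a)$ at which $F_N$ takes its least value on $\cM(a)$.
\end{definition}

This minimum problem was proposed by Kruskal and Zabusky, and it is the starting point of Lax's construction \cite{la75} of periodic solutions of~\eqref{eqnKdV}.
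It is tied to Hill's equation
\begin{align}\label{eqnHill}
 -f''+qf=\lambda f,
\end{align}
whose periodic and antiperiodic spectra are preserved by the flow.

Lax proved that minimizers exist and, under a non-degeneracy assumption on the constraints, that they are finite gap potentials which fill $N$-dimensional tori.
The critical points of the problem were identified with finite gap potentials in \cite{la75, mcvm75, no74}.
However, the Euler--Lagrange equation does not tell minimizers from other critical points.
For $N=1$ only cnoidal waves compete.
For $N\geq2$, to the best of our knowledge, two basic questions have remained open: whether the minimizers form a single torus, and which finite gap potentials are minimizers.
Local information is provided by the Lyapunov functionals in \cite{deka10, nide10}.
More is known on the real line, where multi-solitons were shown to be local minimizers in \cite{masa93} and to be the only global ones for their constraints in \cite{alng21} (two solitons) and \cite{la23} (any number of solitons).

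We answer both questions for every $N$ and all attainable constraints, degenerate ones included.
Group the open gaps of a potential into maximal blocks of consecutive gaps.
The {\em index} of the potential is the number of its open gaps plus the number of blocks of odd length, where a block containing the first gap is not counted.
Our main result, Theorem~\ref{thmMain}, states that {\em every non-empty set $\cM(a)$ contains exactly one isospectral torus of index at most $N$, and that this torus is the set of minimizers.}
For example, when $N=2$ the minimizers are the constants, the potentials with one open gap and the potentials with two adjacent open gaps.

The approach has two ingredients in common with the treatment of the periodic Camassa--Holm equation by Eckhardt, Kostenko and Nicolussi \cite{eckoni20}.
They expand the Floquet discriminant at a distinguished point in order to write conserved quantities as moments of spectral data, which yields sharp inequalities with equality for the smallest possible spectrum, and they show that these data are continuous under weak convergence.
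We collect the counterparts of these ingredients for Hill's equation in Section~\ref{secFD}.
The obstacle in the presence of several constraints is that the gaps move with the potential, so that the moments of two potentials cannot be compared directly.
It is overcome in Section~\ref{secTF} by a trace formula for a pair of potentials, whose density has one sign on each gap.
Section~\ref{secMin} then solves the minimum problem.
In Section~\ref{secNLS} we treat the defocusing nonlinear Schr\"odinger equation and, in particular, prove the variational characterization of snoidal waves conjectured in \cite{guczts17}; see also the numerical study \cite{kfczts24}.

Two further ideas are borrowed.
Comb domains and their monotonicity properties go back to \cite{maos75}; see also \cite{kako95}.
The index and the counting of sign changes come from the Markov--Krein theory of moment problems \cite{krnu77}, and the parity condition is a version of Gale's evenness condition for cyclic polytopes \cite{ga63}.

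\subsection*{Notation}
We write $\N=\{1,2,\ldots\}$ and $\C_+$ for the open upper half-plane.
Except in Section~\ref{secNLS}, all potentials are real-valued.
A real sequence $d$ has at least $r$ {\em sign changes} if there are indices $n_0<\cdots<n_r$ at which it is non-zero with alternating signs.
If $d$ is not identically zero and has finitely many sign changes, then its {\em final sign} is the common sign of the non-zero entries after the last change.

\section{The Floquet discriminant}\label{secFD}

The results quoted in this section are classical; we refer to \cite{maos75}, \cite[Chapter~3]{ma86}, \cite{mcvm75}, \cite{kapo03} and \cite{ko06}.
For $q\in L^2(\T)$, the Floquet discriminant $\Delta$ is half the trace of the monodromy matrix of~\eqref{eqnHill}.
The zeros of $\Delta^2-1$ are real and can be labeled as
\begin{align}
 \lambda_0<\lambda_1^-\leq\lambda_1^+<\lambda_2^-\leq\lambda_2^+<\cdots.
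\end{align}
The interval $[\lambda_n^-,\lambda_n^+]$ is the $n$-th gap, and its {\em height} $h_n(q)\geq0$ is defined by
\begin{align}
 \cosh h_n(q) = \max_{\lambda\in[\lambda_n^-,\lambda_n^+]}|\Delta(\lambda)|, \quad n\in\N.
\end{align}
The gap is {\em open} if $h_n(q)>0$, and $q$ is a {\em finite gap potential} if only finitely many gaps are open.
Potentials with the same discriminant are called {\em isospectral}.

\begin{theorem}\label{thmMO}
For every $q\in L^2(\T)$ there is a conformal map $\theta_q$ from $\C_+$ onto
\begin{align}
 \{\theta\in\C_+\,|\,\re\,\theta>0\}\,\backslash\bigcup_{n\in\N}\{n\pi+\I y\,|\,0<y\leq h_n(q)\}
\end{align}
such that $\Delta=\cos\theta_q$.
It extends continuously to $\R$, tends to infinity as $\lambda\to\infty$ and maps $(-\infty,\lambda_0]$ bijectively onto the closed upper imaginary half-axis.
If $q\in H^N(\T)$, then
\begin{align}\label{eqnTheta}
 \theta_q(\lambda) = \sqrt{\lambda}-\sum_{j=-1}^N\frac{F_j(q)}{(2\sqrt\lambda)^{2j+3}}+o\bigl(|\lambda|^{-N-3/2}\bigr), \quad \lambda\to-\infty,
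\end{align}
where $\sqrt\lambda=\I\sqrt{|\lambda|}$.
\end{theorem}

\begin{theorem}\label{thmFG}
Every finitely supported non-negative sequence is the sequence of heights of a potential with any prescribed mean.
Finite gap potentials are smooth and dense in $H^N(\T)$.
The potentials isospectral to a given one with $g<\infty$ open gaps form a torus of dimension $g$.
\end{theorem}

It will be more convenient to work with $\zeta_q=\theta_q^2$.
This function maps $\C_+$ conformally onto $\Omega(h(q))$, where
\begin{align}
 \Omega(h) & = \C_+\backslash\bigcup_{n\in\N}S_n(h_n), & S_n(t) & = \{(n\pi+\I y)^2\,|\,0\leq y\leq t\}.
\end{align}
Squaring~\eqref{eqnTheta} gives
\begin{align}\label{eqnZeta}
 \zeta_q(\lambda) = \lambda-F_{-1}(q)-\sum_{j=0}^N\frac{F_j(q)+R_j(q)}{(4\lambda)^{j+1}}+o\bigl(|\lambda|^{-N-1}\bigr), \quad \lambda\to-\infty,
\end{align}
where $R_j$ is a universal polynomial in $F_{-1},\ldots,F_{j-1}$.
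A conformal map from $\C_+$ onto $\Omega(h)$ that fixes infinity is unique up to a real affine change of variable.
Therefore two potentials are isospectral if and only if they have the same mean and the same heights, and in this case their functionals $F_j$ agree.
For a finite gap potential, both $\zeta_q$ and its inverse extend by reflection to a neighborhood of infinity, where they have a simple pole.

We shall need two statements about continuous dependence.
The first one is well known; see \cite{kapo03} for (i) and \cite{la75} for (ii).

\begin{proposition}\label{propWeak}
Let $N\geq1$.
\begin{enumerate}
\item[(i)] If $q_k\to q$ weakly in $L^2(\T)$, then the discriminants converge locally uniformly and each of the eigenvalues $\lambda_n^\pm$ converges. Hence $h_n(q_k)\to h_n(q)$ for every $n\in\N$.
\item[(ii)] A set on which $F_0,\ldots,F_N$ are bounded from above is bounded in $H^N(\T)$. The functionals $F_{-1},\ldots,F_{N-1}$ and $F_N(q)-\int_0^1 (q^{(N)})^2dx$ are weakly sequentially continuous on $H^N(\T)$.
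\end{enumerate}
\end{proposition}

Once the mean $a_{-1}$ is fixed, Theorem~\ref{thmFG} allows us to regard each $F_j$ as a function $F_j(h)$ of a finitely supported non-negative sequence $h$.

\begin{lemma}\label{lemCont}
For every $M\in\N$, the functions $F_j$ are continuous on the set of non-negative sequences supported in $\{1,\ldots,M\}$.
\end{lemma}

\begin{proof}
Let $h^k\to h$ in this set and denote the corresponding conformal maps by $\zeta_k$ and $\zeta$.
All slits lie in a fixed disc.
Outside of it, the inverses of the $\zeta_k$ extend by reflection to univalent functions of the form $w+a_{-1}+O(1/w)$.
By Koebe's theorem, the $\zeta_k$ are then analytic outside another fixed disc and satisfy $\zeta_k(\lambda)=\lambda-a_{-1}+O(1/\lambda)$ uniformly in $k$.
They form a normal family there as well as on $\C_+$.
Each limit has the same normalization, and it maps $\C_+$ conformally onto $\Omega(h)$ by Carath\'eodory's kernel theorem \cite[Theorem~1.8]{po92}.
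Thus it equals $\zeta$.
It follows that the Laurent coefficients at infinity converge, and so do the $F_j(h^k)$ by~\eqref{eqnZeta}.
\end{proof}

\section{Trace formulas}\label{secTF}

We now compare two potentials which obey the same constraints.
The point is to transplant both of them to the domain whose slits have the larger of the two heights.

\begin{theorem}\label{thmTF}
Let $N\geq1$, let $p$ be a finite gap potential and let $q\in H^N(\T)$ satisfy $F_j(q)=F_j(p)$ for $j=-1,\ldots,N-1$.
Set $d_n=h_n(q)-h_n(p)$.
Then there are $s_0\in\R$, disjoint compact intervals $\Gamma_1,\Gamma_2,\ldots$ (possibly points) arranged from left to right in $(s_0,\infty)$, and a continuous real function $\rho$ with the following properties:
\begin{enumerate}
\item[(i)] The function $\rho$ vanishes outside the intervals $\Gamma_n$ with $d_n\neq0$. On each of these intervals, $d_n\rho$ is non-negative and not identically zero.
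\item[(ii)] The function $(1+|s|^N)\rho(s)$ is integrable and
\begin{align}
 \label{eqnTF1} \int_\R s^j\rho(s)ds & = 0, \quad j=0,\ldots,N-1,\\
 \label{eqnTF2} \int_\R s^N\rho(s)ds & = \frac{F_N(q)-F_N(p)}{4^{N+1}},\\
 \label{eqnTF3} \int_\R \frac{\rho(s)}{s-s_0}ds & = \lambda_0(p)-\lambda_0(q).
\end{align}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\hat h_n=\max(h_n(q),h_n(p))$.
The domain $\Omega(\hat h)$ arises from $\Omega(h(q))$ by prolonging finitely many slits.
Hence $\zeta_q^{-1}(\Omega(\hat h))$ is a simply connected domain whose complement in $\C_+$ is bounded.
Let $f_q$ be the conformal map from $\C_+$ onto this domain which extends by reflection to a neighborhood of infinity with
\begin{align}\label{eqnfq}
 f_q(\lambda)=\lambda+O(1/\lambda).
\end{align}
Then $\hat\zeta=\zeta_q\circ f_q$ maps $\C_+$ conformally onto $\Omega(\hat h)$ and fixes infinity.
Since the boundary of $\Omega(\hat h)$ is locally connected, $\hat\zeta$ extends continuously to $\R$ and runs through this boundary in its natural order.
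We define $s_0$ by $\hat\zeta(s_0)=0$ and take $\Gamma_n$ to be the set of all $s\in\R$ with $\hat\zeta(s)\in S_n(\hat h_n)$.

As $\Omega(\hat h)$ is contained in both $\Omega(h(q))$ and $\Omega(h(p))$, the two functions
\begin{align*}
 f_q & = \zeta_q^{-1}\circ\hat\zeta, & f_p & = \zeta_p^{-1}\circ\hat\zeta
\end{align*}
map $\C_+$ into itself.
The imaginary part of $\zeta_p^{-1}$ is positive on $\Omega(h(p))$ and tends to zero at every finite boundary point.
Therefore $\im\,f_p$ extends continuously to $\R$, and $\rho_p(s)=\pi^{-1}\im\,f_p(s)$ is positive precisely when $\hat\zeta(s)$ lies in one of the sets $S_n(\hat h_n)\backslash S_n(h_n(p))$.
Such a set is non-empty if and only if $d_n>0$.
In the same way, $\rho_q(s)=\pi^{-1}\im\,f_q(s)$ is continuous, vanishes outside the intervals $\Gamma_n$ with $d_n<0$ and is positive somewhere on each of them.
This proves (i) for
\begin{align*}
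 \rho=\rho_p-\rho_q.
\end{align*}

Let us turn to the behavior as $\lambda\to-\infty$.
By~\eqref{eqnZeta} and our assumption,
\begin{align*}
 \zeta_q(\lambda)=\zeta_p(\lambda)-\frac{F_N(q)-F_N(p)}{(4\lambda)^{N+1}}+o\bigl(|\lambda|^{-N-1}\bigr).
\end{align*}
We replace $\lambda$ with $f_q(\lambda)$ and apply $\zeta_p^{-1}$, whose derivative tends to one at infinity.
In view of~\eqref{eqnfq}, this yields
\begin{align}\label{eqnDiff}
 f_p(\lambda)=f_q(\lambda)-\frac{F_N(q)-F_N(p)}{(4\lambda)^{N+1}}+o\bigl(|\lambda|^{-N-1}\bigr).
\end{align}
Because $f_q$ has a convergent Laurent expansion, both $f_q(\lambda)-\lambda$ and $f_p(\lambda)-\lambda$ have asymptotic expansions in $\lambda^{-1},\ldots,\lambda^{-N-1}$ with remainder $o(|\lambda|^{-N-1})$.

The Herglotz--Nevanlinna representation of $f_p$ gives
\begin{align*}
 f_p'(\lambda)=\alpha+\int_\R\frac{\rho_p(s)}{(s-\lambda)^2}ds, \quad \lambda<s_0,
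\end{align*}
where $\alpha=\lim_{\lambda\to-\infty}f_p(\lambda)/\lambda=1$.
Integrating from $-\infty$, we arrive at
\begin{align}\label{eqnCauchy}
 f_p(\lambda)=\lambda+\int_\R\frac{\rho_p(s)}{s-\lambda}ds, \quad \lambda\leq s_0.
\end{align}
If the moments $m_0,\ldots,m_{j-1}$ of $\rho_p$ exist for some $j\in\{0,\ldots,N\}$, then
\begin{align*}
 -\lambda^{j+1}\biggl(f_p(\lambda)-\lambda+\sum_{i=0}^{j-1}\frac{m_i}{\lambda^{i+1}}\biggr)=\int_\R\frac{-\lambda}{s-\lambda}\,s^j\rho_p(s)ds.
\end{align*}
Since $\rho_p$ is non-negative and vanishes on $(-\infty,s_0]$, the right-hand side converges as $\lambda\to-\infty$ to the $j$-th moment, finite or not.
By induction, the asymptotic expansion of $f_p$ shows that $m_j$ is finite and that $-m_j$ is the coefficient of $\lambda^{-j-1}$ for $j=0,\ldots,N$.
The same argument applies to $f_q$ and $\rho_q$.
Now~\eqref{eqnTF1} and~\eqref{eqnTF2} follow from~\eqref{eqnDiff}.
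Finally, we have $f_p(s_0)=\lambda_0(p)$ and $f_q(s_0)=\lambda_0(q)$, so that~\eqref{eqnTF3} is a consequence of~\eqref{eqnCauchy} and its analogue for $f_q$.
\end{proof}

Although the functionals $F_j$ depend on the heights in a nonlinear way, they thus obey the same rule of signs as the moments of a measure.

\begin{corollary}\label{corSign}
In the setting of Theorem~\ref{thmTF}, suppose that $d$ is not identically zero.
Then $d$ has at least $N$ sign changes.
If it has exactly $N$, then $F_N(q)-F_N(p)$ is non-zero and its sign is the final sign of $d$.
\end{corollary}

\begin{proof}
Suppose that $d$ has exactly $r\leq N$ sign changes and final sign $\varepsilon$.
For each change, pick a point strictly between the two intervals $\Gamma_n$ concerned, and let $P$ be the monic polynomial of degree $r$ with these zeros.
By property (i), the function $\varepsilon P\rho$ is non-negative and not identically zero, so that its integral is positive.
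According to~\eqref{eqnTF1}, this is only possible if $r=N$.
In that case the integral equals $\varepsilon4^{-N-1}(F_N(q)-F_N(p))$ by~\eqref{eqnTF2}.
\end{proof}

\section{Minimizers}\label{secMin}

We begin with the quantity that singles out the minimizers.

\begin{definition}\label{defIndex}
Let $h$ be a finitely supported non-negative sequence.
A block is a maximal set of consecutive integers in the support of $h$.
The index of $h$ is the cardinality of its support plus the number of blocks that have odd length and do not contain $1$.
Sequences with infinite support have infinite index.
The index of a potential $q$ is the index of $h(q)$.
\end{definition}

\begin{lemma}\label{lemIndex}
The index of $h$ exceeds $N$ if and only if there are $n_0<\cdots<n_N$ in $\N$ such that $n_N,n_{N-2},n_{N-4},\ldots$ belong to the support of $h$.
\end{lemma}

\begin{proof}
We may assume that the support is finite and non-empty.
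Consider increasing lists in $\N$ in which every second entry, counted from the last one, is marked and belongs to the support.
Since first entries can be deleted, it suffices to show that the maximal length of such a list is the index.
The marked entries form a subset of the support without two consecutive integers.
Conversely, for any such subset with $r$ elements, the longest list that marks it has length $2r-1$ if the subset contains $1$ and length $2r$ otherwise.
Hence a block of length $b$ contributes at most $b$ to the length if it contains $1$, and at most $2\lceil b/2\rceil$ if it does not.
These bounds are attained by marking every second element of each block, starting from its right end, and they add up to the index.
\end{proof}

\begin{proposition}\label{propSuff}
Let $p\in\cM(a)$ have index at most $N$.
If $q\in\cM(a)$ is not isospectral to $p$, then $h(q)-h(p)$ has exactly $N$ sign changes and positive final sign, and $F_N(q)>F_N(p)$.
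\end{proposition}

\begin{proof}
The sequence $d=h(q)-h(p)$ is not identically zero, so it has at least $N$ sign changes by Corollary~\ref{corSign}.
Suppose that it has more than $N$, or exactly $N$ and negative final sign.
In both cases there are $n_0<\cdots<n_N$ at which $d$ alternates in sign and such that $d_{n_N}<0$.
However, $d_n$ can only be negative if $h_n(p)>0$, so that the index of $p$ exceeds $N$ by Lemma~\ref{lemIndex}.
This contradiction proves the first claim, and the second one follows from Corollary~\ref{corSign}.
\end{proof}

It remains to show that all attainable constraints are met by a potential of index at most $N$.
We first do this for constraints that come from finite gap potentials.

\begin{lemma}\label{lemReduce}
If $\cM(a)$ contains a finite gap potential $q$, then it contains a potential $p$ of index at most $N$ with $F_N(p)\leq F_N(q)$.
\end{lemma}

\begin{proof}
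We fix the mean $a_{-1}$ and choose $M$ such that $h(q)$ is supported in $\{1,\ldots,M\}$.
Let $K$ be the set of all non-negative sequences $h$ supported there with $F_j(h)=a_j$ for $j=0,\ldots,N-1$.
It is closed by Lemma~\ref{lemCont}.
It is also bounded by Proposition~\ref{propWeak}~(i), because the corresponding potentials all have the same norm in $L^2(\T)$.
Thus $F_N$ attains its minimum on $K$ at some $h$, and it is enough to show that $h$ has index at most $N$.

Otherwise, there are $n_0<\cdots<n_N$ as in Lemma~\ref{lemIndex}, and $n_N\leq M$.
Set $\varepsilon_i=(-1)^{N-i+1}$, so that $h_{n_i}>0$ whenever $\varepsilon_i=-1$.
For a sufficiently small $\delta>0$ and every $x$ in the cube $Q=[0,\delta]^{N+1}$, we obtain a non-negative sequence $h^x$ by adding $\varepsilon_ix_i$ to $h_{n_i}$ for $i=0,\ldots,N$.
Let $G_j(x)=F_j(h^x)$.
The difference $h^y-h^x$ has at most $N$ sign changes.
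Corollary~\ref{corSign} therefore shows that the continuous map $G=(G_0,\ldots,G_N)$ is injective on $Q$.
More precisely, if $x\neq y$ and
\begin{align}\label{eqnFiber}
 G_j(y) & = G_j(x), \quad j=0,\ldots,N-1, & G_N(y) & \leq G_N(x),
\end{align}
then the last inequality is strict and the $N+1$ entries $\varepsilon_i(y_i-x_i)$ alternate in sign, the last one being negative.
This means that $y_i>x_i$ for all $i$.

Given $x$ in the interior of $Q$, let $y$ minimize $G_N$ among all points of $Q$ that satisfy~\eqref{eqnFiber}.
By invariance of domain, $G$ is an open map on the interior of $Q$, so $y$ has to lie on the boundary.
In particular $y\neq x$, which implies $y_i>x_i>0$ for all $i$ and hence $\max_iy_i=\delta$.
Letting $x$ tend to zero and passing to a subsequence, we find a point $y\in Q$ with $\max_iy_i=\delta$ such that~\eqref{eqnFiber} holds with $x=0$.
Then $h^y\in K$ and $F_N(h^y)<F_N(h)$, contrary to the choice of $h$.
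\end{proof}

We are now ready to solve the minimum problem.

\begin{theorem}\label{thmMain}
Let $N\geq1$ and let $a\in\R^{N+1}$ be attainable.
Then $\cM(a)$ contains exactly one isospectral torus of index at most $N$, and this torus is the set of minimizers of $F_N$ on $\cM(a)$.
In particular, a potential in $H^N(\T)$ is a minimizer for its own constraints if and only if its index is at most $N$.
\end{theorem}

\begin{proof}
Pick $q\in\cM(a)$ and finite gap potentials $q_k$ that converge to $q$ in $H^N(\T)$.
Lemma~\ref{lemReduce} provides potentials $p_k$ of index at most $N$ with
\begin{align*}
 F_j(p_k) & = F_j(q_k), \quad j=-1,\ldots,N-1, & F_N(p_k) & \leq F_N(q_k).
\end{align*}
By Proposition~\ref{propWeak}~(ii), a subsequence of the $p_k$ converges weakly in $H^N(\T)$ to some $p\in\cM(a)$.
Along this subsequence each height converges, so every gap that is open for $p$ is open for $p_k$ once $k$ is large.
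If the index of $p$ exceeded $N$, then Lemma~\ref{lemIndex} would show that the same is true for these $p_k$.
Hence $p$ has index at most $N$.

The potentials isospectral to $p$ form a torus, which lies in $\cM(a)$ and on which $F_N$ is constant.
Proposition~\ref{propSuff} says that $F_N$ is strictly larger at all other points of $\cM(a)$.
Since this applies to every potential of index at most $N$ in $\cM(a)$, all of them belong to this torus.
\end{proof}

\begin{remark}
A potential with $g$ open gaps has index between $g$ and $2g$.
It is a minimizer for $N=g$ if and only if all of its blocks, except for one containing $1$, have even length; thus the open gaps $\{1,2\}$ and $\{2,3\}$ give minimizers for $N=2$, whereas $\{1,3\}$ does not.
On the other hand, it is always a minimizer for $N=2g$.
Consequently, its spectrum is determined among all potentials in $H^{2g}(\T)$ by the values of $F_{-1},\ldots,F_{2g}$.
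\end{remark}

Let us record two consequences.
In both of them, $a$ is attainable and $p$ is a minimizer in $\cM(a)$.

\begin{corollary}
If $q_k\in H^N(\T)$ and $F_j(q_k)\to F_j(p)$ for $j=-1,\ldots,N$, then the distance in $H^N(\T)$ from $q_k$ to the isospectral torus of $p$ tends to zero.
\end{corollary}

\begin{proof}
By Proposition~\ref{propWeak}~(ii), every subsequence has a further subsequence that converges weakly to some $q\in\cM(a)$ with $F_N(q)\leq F_N(p)$.
Then $q$ is isospectral to $p$ and $F_N(q)=F_N(p)$.
The latter entails convergence of the norms of the $N$-th derivatives in $L^2(\T)$, and hence strong convergence.
\end{proof}

The minimizers also give sharp bounds for the lowest periodic eigenvalue in terms of the conserved functionals, alternately from below and from above.

\begin{corollary}
For every $q\in\cM(a)$ we have
\begin{align}
 (-1)^N\lambda_0(q)\leq(-1)^N\lambda_0(p),
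\end{align}
with equality if and only if $q$ is isospectral to $p$.
\end{corollary}

\begin{proof}
Suppose that $q$ is not isospectral to $p$.
By Proposition~\ref{propSuff}, the polynomial $P$ in the proof of Corollary~\ref{corSign} has degree $N$ and $P\rho$ is non-negative and not identically zero.
The function $(1-P(s)/P(s_0))/(s-s_0)$ is a polynomial of degree $N-1$, so that~\eqref{eqnTF1} and~\eqref{eqnTF3} give
\begin{align*}
 \lambda_0(p)-\lambda_0(q)=\frac{1}{P(s_0)}\int_\R\frac{P(s)\rho(s)}{s-s_0}ds.
\end{align*}
All zeros of $P$ lie to the right of $s_0$, and thus $P(s_0)$ has the sign $(-1)^N$.
\end{proof}

\section{The nonlinear Schr\"odinger equation}\label{secNLS}

In this last section, potentials are complex-valued.
The defocusing equation $\I u_t=-u_{xx}+2|u|^2u$ on $\T$ has conserved functionals $H_1,H_2,\ldots$, which we normalize as in \cite{kamo17}.
The first three are mass, momentum and energy,
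\begin{align}
 H_1(u) & = \int_0^1|u|^2dx, & H_2(u) & = \int_0^1\I\bar uu'\,dx, & H_3(u) & = \int_0^1|u'|^2+|u|^4\,dx.
\end{align}
Hill's equation is replaced by the Zakharov--Shabat system
\begin{align}
 \I f_1'+uf_2 & = \lambda f_1, & -\I f_2'+\bar uf_1 & = \lambda f_2.
\end{align}
Its gaps are indexed by $n\in\Z$, with endpoints $n\pi+o(1)$, and their heights $h_n(u)$ are defined from the discriminant as before.
We use the following known facts for $m\geq1$; see \cite{grka14, kamo17, ko01}.
\begin{enumerate}
\item[(a)] One has $\Delta=\cos\theta_u$, where $\theta_u$ maps $\C_+$ conformally onto $\C_+$ with the slits $\{n\pi+\I y\,|\,0<y\leq h_n(u)\}$, $n\in\Z$, removed. This map extends continuously to $\R$, tends to infinity as $\lambda\to\infty$ and satisfies
\begin{align*}
 \theta_u(\lambda)=\lambda+\frac1\pi\int_\R\frac{\im\,\theta_u(s)}{s-\lambda}ds.
\end{align*}
\item[(b)] Every finitely supported non-negative sequence occurs as $h(u)$. Finite gap potentials are smooth and dense in $H^m(\T)$, and their isospectral sets are tori with one dimension for each open gap.
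\item[(c)] The heights are weakly sequentially continuous on $L^2(\T)$, and so are $H_1,\ldots,H_{2m}$ on $H^m(\T)$. Upper bounds for $H_1,H_3,\ldots,H_{2m+1}$ imply a bound in $H^m(\T)$.
\item[(d)] For $u\in H^m(\T)$, one has the trace formulas
\begin{align*}
 \frac1\pi\int_\R s^{j-1}\im\,\theta_u(s)ds=\frac{H_j(u)}{2^j}, \quad j=1,\ldots,2m+1.
\end{align*}
\end{enumerate}
For finite gap potentials, (d) is the Laurent expansion in \cite[Section~3]{kamo17}.
It extends to $H^m(\T)$ by density, since the integral of $2\pi^{-1}\im\,\theta_u$ over the $n$-th gap is the action $I_n$, and the actions depend continuously on $u\in H^m(\T)$ with respect to the norm $\sum_n(1+|n|)^{2m}|I_n|$.
From (a) and (d) we obtain
\begin{align}\label{eqnThetaNLS}
 \theta_u(\lambda)=\lambda-\sum_{j=1}^{2m+1}\frac{H_j(u)}{(2\lambda)^j}+o\bigl(|\lambda|^{-2m-1}\bigr)
\end{align}
as $\lambda\to\infty$ non-tangentially in $\C_+$.

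\begin{theorem}\label{thmNLS}
Let $m\geq1$ and prescribe values of $H_1,\ldots,H_{2m}$ that are attained in $H^m(\T)$.
Then the minimizers of $H_{2m+1}$ under these constraints form a single isospectral torus.
A potential that satisfies the constraints belongs to it if and only if the indices of its open gaps can be covered by $m$ pairs of consecutive integers.
\end{theorem}

\begin{proof}
We follow the proof of Theorem~\ref{thmMain} with $N=2m$.
The map $\theta_u$ takes the place of $\zeta_q$, the functional $H_{j+1}$ takes the place of $F_j$ for $j\geq0$, the mean is dropped, and~\eqref{eqnThetaNLS} replaces~\eqref{eqnZeta}.
Only three steps need to be changed.

First, in Theorem~\ref{thmTF} the intervals $\Gamma_n$ are indexed by $\Z$, and the point $s_0$ as well as~\eqref{eqnTF3} are omitted.
Since $f_q(\I y)=\I y+O(1/y)$ tends to infinity non-tangentially, the expansion~\eqref{eqnDiff} holds along the imaginary axis, with $2\lambda$ instead of $4\lambda$.
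As $N$ is even, the Hamburger--Nevanlinna theorem \cite[Theorem~3.2.1]{ak65} applies to $f_p(\lambda)-\lambda$ and $f_q(\lambda)-\lambda$.
It shows that $\rho_p$ and $\rho_q$ have finite moments up to order $N$, which are the negatives of the coefficients in the expansions.
This gives~\eqref{eqnTF1} and~\eqref{eqnTF2}, with $2^{N+1}$ instead of $4^{N+1}$.

Second, there is no exceptional block in Definition~\ref{defIndex} and Lemma~\ref{lemIndex}, so that every block of length $b$ contributes $2\lceil b/2\rceil$ to the index.
Thus the index is at most $2m$ precisely when the support can be covered by $m$ pairs of consecutive integers.

Third, in Lemma~\ref{lemCont} and Lemma~\ref{lemReduce} we use sequences supported in $\{-M,\ldots,M\}$.
Because $N$ is even, both $n_0$ and $n_N$ belong to the support of $h$, so the sequences $h^x$ remain in this class.
\end{proof}

The case $m=1$ can be stated without reference to the spectrum.
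Below, $K(k)$ denotes the complete elliptic integral of the first kind.

\begin{corollary}
Let $\varphi\in\R$.
Among all $v\in H^1_{\mathrm{loc}}(\R)$ with $v(x+1)=\E^{\I\varphi}v(x)$ and with given positive mass and given momentum, the energy has a minimizer, which is unique up to translations and multiplication by unimodular constants.
If $\varphi=\pi$ and the momentum is zero, then this minimizer is a snoidal wave
\begin{align}
 v(x)=2kK(k)\,\sn(2K(k)x,k)
\end{align}
for some $k\in(0,1)$.
\end{corollary}

\begin{proof}
The substitution $v(x)=\E^{\I\varphi x}u(x)$ gives
\begin{align*}
 H_2(v) & = H_2(u)-\varphi H_1(u), & H_3(v) & = H_3(u)-2\varphi H_2(u)+\varphi^2H_1(u)
\end{align*}
and preserves the mass, so it reduces the first claim to the case $\varphi=0$.
Every positive mass and every momentum is attained by a sum of two plane waves.
By Theorem~\ref{thmNLS}, the minimizers form one torus, with one open gap or two adjacent ones.
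Phase rotations and translations are generated by $H_1=\sum_nI_n$ and $H_2=\sum_n2\pi nI_n$; see \cite{grka14, kamo17}.
They rotate the $n$-th Birkhoff coordinate with speed $1$ and $2\pi n$ respectively, and hence act transitively on this torus.

Now let $v$ be an antiperiodic minimizer with zero momentum.
The functions $v$ and $\I v'$ are linearly independent over $\R$, since an antiperiodic plane wave has non-zero momentum.
Therefore
\begin{align*}
 -v''+2|v|^2v=\mu v+\I cv'
\end{align*}
for some $\mu$, $c\in\R$.
The function $\bar v$ solves this equation with $-c$ in place of $c$.
It is also a minimizer, so by uniqueness it solves the equation with $c$ as well.
This forces $c=0$.
It follows that $\im(\bar vv')$ is constant, and equal to zero because the momentum vanishes.
The real and imaginary parts of $v$ are then linearly dependent solutions of $-y''+(2|v|^2-\mu)y=0$, and we may assume that $v$ is real.
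After a translation, we thus have $v(x)=\beta k\,\sn(\beta x,k)$ with $k\in(0,1)$ and $\beta=2rK(k)$ for an odd positive integer $r$.
If $r$ were larger than one, then $x\mapsto v(x/r)$ would be antiperiodic with the same mass, zero momentum and smaller energy.
Hence $r=1$.
\end{proof}

\end{document}
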